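\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Arithmetic Christoffel formula]{An exact Christoffel formula for the
arithmetic Levi-Civita connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11E95, 20G25, 53B20}

\begin{abstract}
Buium attached to a symmetric invertible matrix over a number ring a unique
metric, torsion free tuple of Frobenius lifts on completions of $GL_n$. We give
a short proof of this theorem. The two conditions on the lifts are together
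equivalent to a single equation, which is the classical formula for the
Christoffel symbols corrected by a quadratic term divisible by $p$. Its right
hand side is a contraction, so existence and uniqueness follow at once. The same
equation gives short proofs of Buium's theorems on conformal metrics and on
algebraization.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}
In Buium's arithmetic differential geometry \cite{foundations} a metric is a
symmetric invertible matrix and a connection is given by Frobenius lifts on
$p$-adic completions of $GL_n$. The main theorem of \cite{LC} says that every
metric has exactly one connection which is metric and torsion free. Our purpose
is to give a simpler proof of that theorem, in its full generality.

The proof in \cite[Section 4.1]{LC}, which extends that of
\cite[Theorem 4.38]{foundations}, has two halves. Existence is proved by an
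induction on the power of $p$ that carries four conditions; at each stage an
error term is extracted and a linearized system is solved. Uniqueness is proved
by a second induction, with its own linearization and a sign argument on three
indices. Another existence proof is indicated in \cite[Remark 4.10]{LC}. It goes
through an \'etale cover, built using an $n^3\times n^3$ determinant and an
infinitesimal lifting argument. Buium and Miller later proved a version for
ramified base rings and prescribed torsion \cite[Theorems 3.30 and 3.35]{BM},
which we do not treat here.

Our observation is that there is no need to linearize. In terms of the
Christoffel symbols $\Gamma_i$ the metric condition reads
$$\Gamma_i+\Gamma_i^t=S_i,\qquad S_i:=C_i-p\,\Gamma_iA_i^{-1}\Gamma_i^t,$$
where $A_i,C_i$ are known symmetric matrices. The matrix $S_i$ depends on the
unknown, but it is symmetric whatever the unknown is, and symmetry is all that
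the classical computation of Christoffel symbols requires. So a connection is
metric and torsion free \emph{if and only if}
\begin{equation}\label{intro}
\Gamma_{ijk}=\tfrac12(S_{ijk}+S_{jik}-S_{kij}).
\end{equation}
On the right $\Gamma$ occurs only with a factor $p$, so this equation has exactly
one solution. Nothing has to be verified about approximate solutions, and no
separate uniqueness argument is needed.

The definitions, the matrices $A_i,C_i$, and the reduction of \eqref{intro}
modulo $p$ are all in \cite{LC}. The linear algebra is the classical argument of
Christoffel and Koszul \cite[Chapter IV, \S 2]{KN}. Buium uses it in his
induction step, and his approximations turn out to be the iterates of the right
hand side of \eqref{intro}. Solving an equation by a $p$-adic contraction is a
standard form of Hensel's lemma. What we add is the exact equivalence with
\eqref{intro}, for which we know no earlier reference, and the proofs it affords.

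\subsection{Organization of the paper}
Definitions and statements are in Section 2 for connections and in Section 3 for
correspondences. Proofs are in Section 4. The whole proof of the main theorem is
in Subsection \ref{mainproof}; the later subsections are applications. No result
of \cite{foundations,LC,BM} is used.

\subsection{Main results}
We prove the following.

1) The existence and uniqueness theorem, in its global and local forms, together
with the formula \eqref{intro}; see Theorems \ref{global} and \ref{local}.

2) A series for the Christoffel symbols, along with Buium's congruences and
universality statement; see Proposition \ref{series}.

3) Buium's theorems on conformal metrics and on algebraization, each in a
somewhat stronger form; see Theorems \ref{conformal} and \ref{alg}.

\subsection{General conventions and notation}
The prime $p$ is odd and a hat denotes $p$-adic completion. We write $\gl_n(R)$
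for the $n\times n$ matrices over a ring $R$, and we identify scalars with scalar
matrices. Maps act on matrices entrywise. For $a=(a_{jk})$ we write $a^t$ for the
transpose and $a^{(p)}=(a_{jk}^p)$. For a tuple
$S=(S_1,\dots,S_n)\in\gl_n(R)^n$ the $(j,k)$ entry of $S_i$ is $S_{ijk}$.
Products, inverses and transposes of tuples are taken componentwise. Statements
of \cite{LC} are numbered as in the arXiv version of August 2017.

\section{Connections}
The definitions in this section are those of \cite{LC}.

\subsection{$p$-adic connections}
A \emph{Frobenius lift} on a ring is an endomorphism $\phi$ with
$\phi(f)\equiv f^p$ mod $p$ for all $f$. If the ring is $p$-torsion free, giving
$\phi$ amounts to giving the \emph{$p$-derivation} $\delta f=(\phi(f)-f^p)/p$.

In the \emph{local situation} $\cO$ is a complete discrete valuation ring with
maximal ideal $p\cO$ and perfect residue field. It has a unique Frobenius lift
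$\phi$, which is an automorphism; its $p$-derivation is $\delta$. For an
$n\times n$ matrix $x$ of indeterminates put
$$G=\Spec\cO[x,\det(x)^{-1}],\qquad R=\cO[x,\det(x)^{-1}]^{\widehat{\ }},\qquad
X=x^{(p)}.$$
The ring $R$ is $p$-adically complete and $p$-torsion free, and $2$ is a unit in
it. The matrix $X$ is invertible over $R$, since $\det X\equiv\det(x)^p$ mod $p$.

\begin{definition}
A \emph{$p$-adic connection} on $G$ is a $p$-derivation $\delta^G$ on $R$ whose
Frobenius lift $\phi^G$ extends $\phi$. The \emph{trivial} connection is the one
whose lift $\phi_0^G$ sends $x$ to $X$.
\end{definition}

\subsection{Metric connections}
Let $q\in GL_n(\cO)$ be symmetric and let $\cH_q$ be the $\cO$-algebra
endomorphism of $R$ with $\cH_q(x)=x^tqx$.

\begin{definition}
The \emph{Christoffel symbol} of $\delta^G$ relative to $q$ is the matrix
\begin{equation}\label{symbol}
(\delta^Gx)^t\,\phi(q)\,X\in\gl_n(R).
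\end{equation}
The connection is \emph{metric} with respect to $q$ if
$\phi^G\circ\cH_q=\cH_q\circ\phi_0^G$ on $R$. Both maps equal $\phi$ on $\cO$, so
this means that they agree on $x$:
\begin{equation}\label{metric}
\phi^G(x)^t\,\phi(q)\,\phi^G(x)=(x^tqx)^{(p)}.
\end{equation}
\end{definition}

\subsection{Levi-Civita connections: the global situation}\label{globalsit}
Let $F$ be a finite Galois extension of $\mathbb Q$, let $M$ be an even multiple
of its discriminant, and put $\cO_{F,M}=\cO_F[1/M]$. Fix a \emph{vertical gauge},
that is, a list $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_n$ of automorphisms
of $F$, repetitions allowed. Fix a prime $\fP$ of $F$ above a prime $p\nmid M$.

The completion $\cO^i$ of $\cO_F$ at $\sigma_i\fP$ is in the local situation. Let
$G^i$ and $R^i$ be the corresponding $G$ and $R$. The automorphism $\sigma_i$
induces an isomorphism $\cO^1\to\cO^i$, which we extend to $\sigma_i:R^1\to R^i$
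by $\sigma_i(x)=x$.

\begin{definition}
A \emph{vertical connection} at $\fP$ is a tuple $(\delta^1,\dots,\delta^n)$ with
$\delta^i$ a $p$-adic connection on $G^i$. Let $q\in GL_n(\cO_{F,M})$ be
symmetric and let $\gamma_i$ be the Christoffel symbol of $\delta^i$ relative to
$q$. The tuple is \emph{torsion free} relative to $q$ if
$\sigma_i^{-1}\gamma_{ijk}=\sigma_j^{-1}\gamma_{jik}$ for all $i,j,k$.
\end{definition}

The main theorem is the following \cite[Theorem 2.10]{LC}.

\begin{theorem}\label{global}
For every symmetric $q\in GL_n(\cO_{F,M})$ there is exactly one vertical
connection at $\fP$ which is torsion free relative to $q$ and all of whose
members are metric with respect to $q$.
\end{theorem}

\subsection{Levi-Civita connections: the local situation}
Return to the local situation and let $q_1,\dots,q_n\in GL_n(\cO)$ be symmetric.

\begin{definition}
Let $\delta_1,\dots,\delta_n$ be $p$-adic connections on $G$, with Frobenius
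lifts $\phi_1,\dots,\phi_n$, and let $\Gamma_i$ be the Christoffel symbol of
$\delta_i$ relative to $q_i$. The tuple is \emph{torsion free} if
$\Gamma_{ijk}=\Gamma_{jik}$ for all $i,j,k$. It is a \emph{Levi-Civita
connection} for $(q_1,\dots,q_n)$ if, in addition, each $\delta_i$ is metric with
respect to $q_i$.
\end{definition}

Define symmetric matrices
\begin{equation}\label{AC}
A_i=X^t\phi(q_i)X\in GL_n(R),\qquad
C_i=\frac{(x^tq_ix)^{(p)}-A_i}{p}\in\gl_n(R).
\end{equation}
The division is possible because both terms of the numerator are congruent to
$X^tq_i^{(p)}X$ mod $p$. Define a linear operator $K$ on $\gl_n(R)^n$ by
$$K(S)_{ijk}=\tfrac12(S_{ijk}+S_{jik}-S_{kij}).$$
The first sentence of the next theorem is \cite[Theorem 2.15]{LC}.

\begin{theorem}\label{local}
There is exactly one Levi-Civita connection for $(q_1,\dots,q_n)$. Its tuple of
Christoffel symbols is the only solution in $\gl_n(R)^n$ of
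\begin{equation}\label{fix}
\Gamma=K(C-p\,\Gamma A^{-1}\Gamma^t).
\end{equation}
\end{theorem}

Here are some direct consequences of \eqref{fix}. Assertions 2 and 3 are
\cite[Propositions 2.19 and 2.18]{LC}.

\begin{proposition}\label{series}
Let $\Gamma$ be as in Theorem \ref{local}.

1) We have $\Gamma=\sum_{m\geq0}(-p)^m\Gamma^{[m]}$, where
$$\Gamma^{[0]}=K(C),\qquad
\Gamma^{[m+1]}=\sum_{a+b=m}K\bigl(\Gamma^{[a]}A^{-1}(\Gamma^{[b]})^t\bigr).$$

2) We have $\Gamma\equiv K(C)$ mod $p$ and
$\Gamma\equiv-K(\delta q_1,\dots,\delta q_n)$ mod $(p,x-1)$.

3) Let $u_i,u_i'$ be symmetric matrices of indeterminates and let
$$U=\bZ_p[x,\det(x)^{-1},u_i,u_i',\det(u_i)^{-1};\ 1\leq i\leq n]^{\widehat{\ }}.$$
There is an element of $\gl_n(U)^n$, depending only on $p$ and $n$, which
specializes to $\Gamma$ under $u_i\mapsto q_i$, $u_i'\mapsto\delta q_i$.
\end{proposition}

\subsection{Case $n=2$}
Let $c=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Embed
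$G'=\Spec\cO[\alpha,\beta,(\alpha^2+\beta^2)^{-1}]$ as a subgroup scheme of $G$
by $x\mapsto\alpha+\beta c$, and define $G''\subset G'$ by $\alpha^2+\beta^2=1$.
A closed subscheme of $G$ with ideal $I$ is \emph{horizontal} for a pair of
connections $(\delta_1,\delta_2)$ if $IR$ is stable under both. Then $IR$ is also
stable under $\phi_1,\phi_2$. The converse holds when $R/IR$ is $p$-torsion free,
as it is for $G'$ and $G''$.

\begin{theorem}\label{conformal}
Let $q_i=d_i\cdot1_2$ with $d_1,d_2\in\cO^\times$. For the Levi-Civita connection
of $(q_1,q_2)$ the following hold.

1) $G'$ is horizontal.

2) $G''$ is horizontal if and only if $\delta d_1=\delta d_2=0$.

3) If $d_1=d_2=d$ and $\delta d\neq0$, then no proper closed subgroup scheme of
$G'$ is horizontal.
\end{theorem}

This contains \cite[Theorem 2.20]{LC}, where assertion 3 is stated for connected
subgroups and for integers $d\neq\pm1$ prime to $p$. For such integers
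$\delta d=(d-d^p)/p\neq0$.

\section{Correspondences}
To define curvature across different primes, Buium realizes the Frobenius lifts
above by correspondences on $GL_n$. Take $F,M,\fP$ as in Subsection
\ref{globalsit} and let $\mathbf G$ be $GL_n$ over $\cO_{F,M}$. The ring of
functions on its $\fP$-adic completion is $R^1$.

\begin{theorem}\label{alg}
Let $q_1,\dots,q_n\in GL_n(\cO_{F,M})$ be symmetric and let
$\phi_1,\dots,\phi_n$ be the Frobenius lifts of their Levi-Civita connection on
$G^1$. There are an irreducible affine scheme $Y$ and morphisms
$\pi,\varphi_1,\dots,\varphi_n:Y\to\mathbf G$ such that:

1) $\pi$ is \'etale;

2) $\pi$ induces an isomorphism of $\fP$-adic completions;

3) $\varphi_i=\phi_i\circ\pi$ on these completions.
\end{theorem}

This contains \cite[Theorem 3.10]{LC}, where assertions 2 and 3 are stated for
one connected component of the completion of $Y$.

\section{Proofs of the main results}

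\subsection{Levi-Civita connections}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{The metric condition.} For any $\Delta\in\gl_n(R)$ the matrix $X+p\Delta$
is invertible, so $\phi$ has exactly one extension to an endomorphism of $R$ with
$x\mapsto X+p\Delta$, and this extension is a Frobenius lift. Thus the matrices
$\delta_ix$ determine the $\delta_i$ and may be chosen freely. By \eqref{symbol}
we have $\Gamma_i^t=A_iX^{-1}\delta_ix$. Hence tuples of connections correspond
bijectively to tuples $\Gamma\in\gl_n(R)^n$, with
\begin{equation}\label{lift}
\phi_i(x)=X(1+pA_i^{-1}\Gamma_i^t).
\end{equation}
The left hand side of \eqref{metric}, for $\phi_i$ and $q_i$, is then
$A_i+p(\Gamma_i+\Gamma_i^t)+p^2\Gamma_iA_i^{-1}\Gamma_i^t$, and the right hand
side is $A_i+pC_i$. Put $S=C-p\,\Gamma A^{-1}\Gamma^t$. We see that $\Gamma$
defines a Levi-Civita connection if and only if, for all $i,j,k$,
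\begin{equation}\label{system}
\Gamma_{ijk}+\Gamma_{ikj}=S_{ijk},\qquad\Gamma_{ijk}=\Gamma_{jik}.
\end{equation}

\emph{The Christoffel formula.} If \eqref{system} holds, then
$$2K(S)_{ijk}=(\Gamma_{ijk}+\Gamma_{ikj})+(\Gamma_{jik}+\Gamma_{jki})
-(\Gamma_{kij}+\Gamma_{kji})=2\Gamma_{ijk}.$$
Conversely, suppose $\Gamma=K(S)$. Each $S_i$ is symmetric, because $A_i$ and
$C_i$ are. So $S_{ijk}+S_{jik}-S_{kij}$ is symmetric in $i,j$; moreover its first
term is symmetric in $j,k$, while $S_{jik}-S_{kij}$ is antisymmetric in $j,k$.
This gives \eqref{system}. Hence \eqref{system} is equivalent to \eqref{fix}.

\emph{The fixed point.} Equation \eqref{fix} says that $\Gamma$ is fixed by
$$T(\Gamma):=K(C)-p\,K(\Gamma A^{-1}\Gamma^t).$$
This is a constant plus $p$ times a polynomial map over $R$. So, for $\nu\geq0$,
tuples congruent mod $p^\nu$ have images congruent mod $p^{\nu+1}$. Thus $T$ is a
contraction of the complete metric space $\gl_n(R)^n$, and it has exactly one
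fixed point, namely $\lim T^\nu(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
The isomorphism $\sigma_i:\cO^1\to\cO^i$ commutes with the Frobenius lifts, as
these are unique. So $\delta^i\mapsto\delta_i:=\sigma_i^{-1}\delta^i\sigma_i$ is
a bijection from $p$-adic connections on $G^i$ to $p$-adic connections on $G^1$.
Put $q_i=\sigma_i^{-1}q$ and apply $\sigma_i^{-1}$, which fixes $x$, to
\eqref{symbol} and \eqref{metric}. We get that $\sigma_i^{-1}\gamma_i=\Gamma_i$,
and that $\delta^i$ is metric with respect to $q$ if and only if $\delta_i$ is
metric with respect to $q_i$. The conditions on $(\delta^1,\dots,\delta^n)$
therefore say exactly that $(\delta_1,\dots,\delta_n)$ is a Levi-Civita
connection for $(q_1,\dots,q_n)$, and Theorem \ref{local} applies.
\end{proof}

\subsection{Series and congruences}

\begin{proof}[Proof of Proposition \ref{series}]
The series in assertion 1 converges, and substitution shows that its sum solves
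\eqref{fix}. For assertion 2 reduce \eqref{fix} mod $p$, and note that
$C_i=-\delta q_i$ at $x=1$. For assertion 3 define $A,C$ over $U$ by \eqref{AC},
with $u_i$ and $u_i^{(p)}+pu_i'$ in place of $q_i$ and $\phi(q_i)$. The resulting
map $T$ is a contraction of $\gl_n(U)^n$. Its fixed point specializes to a
solution of \eqref{fix}, hence to $\Gamma$.
\end{proof}

\subsection{Case $n=2$}

\begin{proof}[Proof of Theorem \ref{conformal}]
For a pair of scalar matrices $s_1,s_2$ the definition of $K$ gives
\begin{equation}\label{scalar}
K(s_1,s_2)=\tfrac12(s_1-s_2c,\ s_2+s_1c).
\end{equation}

1) Work over $R'=R/(x_{11}-x_{22},\,x_{12}+x_{21})$, the ring of functions on
$\widehat{G'}$. The closed subring $E=R'+R'c$ of $\gl_2(R')$ is stable under
transposition, and $yy^t=y^ty$ is scalar for $y\in E$. As $p$ is odd, $X$ becomes
$\alpha^p+\beta^pc\in E$, so $A_i$ and $C_i$ become scalar. By \eqref{scalar} the
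map $T$ preserves $E\times E$, so the image of $\Gamma=\lim T^\nu(0)$ lies in
$E\times E$. By \eqref{lift} the image of $\phi_i(x)$ lies in $E$. This says that
$\phi_i$ preserves the kernel of $R\to R'$.

2) Put $N=\alpha^2+\beta^2$. Over $R'$ equation \eqref{metric} reads
$\phi(d_i)\phi_i(N)=d_i^pN^p$. So $\phi_i(N-1)$ is congruent mod $N-1$ to the
constant $d_i^p/\phi(d_i)-1$. It therefore lies in $(N-1)R'$ if and only if
$\delta d_i=0$.

3) We first compute the value $\Lambda_i$ of $\phi_i(x)$ at $x=1$. At this point
$A_i=\phi(d)$, $C_i=-\delta d$, and $\Gamma_i\in\cO+\cO c$ by the proof of
assertion 1. So $\Gamma=K(s_1,s_2)$ with scalars
$s_i=-\delta d-p\,\Gamma_i\Gamma_i^t/\phi(d)$. By \eqref{scalar} both matrices
$\Gamma_i\Gamma_i^t$ equal $(s_1^2+s_2^2)/4$. Hence $s_1=s_2$, and this scalar is
nonzero because $\delta d\neq0$. With $v=ps_1/(2\phi(d))$, formula \eqref{lift}
gives
$$\Lambda_1=1+v+vc,\qquad\Lambda_2=1+v-vc,\qquad 0\neq v\in p\cO.$$

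Suppose $H\subsetneq G'$ is a horizontal closed subgroup scheme, with ideal
$I\subset\cO(G)$. Applying $\phi$ to coefficients, $f\mapsto f^\phi$, we get
another closed subgroup scheme $H^\phi\subsetneq G'$. For $f\in I$ the function
$\phi_i(f)=f^\phi(\phi_i(x))$ lies in $IR$, so it vanishes at $x=1$. Thus
$\Lambda_1,\Lambda_2\in H^\phi(\cO)$.

Over an algebraic closure of $\cO[1/p]$ the group $G'$ is a torus whose
characters have basis $\chi_\pm=\alpha\pm\sqrt{-1}\beta$. The subgroup $H^\phi$
remains proper there, as $\cO(G')$ is $p$-torsion free. Every proper closed
subgroup of a torus over an algebraically closed field is killed by a nontrivial
character \cite[\S 8.2]{Borel}; let $\chi_+^a\chi_-^b$ kill $H^\phi$. With
$\lambda_\pm=1+v\pm\sqrt{-1}\,v$ we get
$\lambda_+^a\lambda_-^b=\lambda_-^a\lambda_+^b=1$, hence
$$(\lambda_+\lambda_-)^{a+b}=(\lambda_+/\lambda_-)^{a-b}=1.$$
Both $\lambda_+\lambda_-=1+2v(1+v)$ and $\lambda_+/\lambda_-$ differ from $1$.
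They lie in the group $1+p\cO[\sqrt{-1}]$, which is torsion free because the
$p$-adic logarithm is injective on it for $p$ odd. So $a=b=0$, a contradiction.
\end{proof}

\subsection{Construction of the correspondences}

\begin{proof}[Proof of Theorem \ref{alg}]
Choose $e\in\cO_F$ outside $\fP$ and inside all other primes above $p$, and put
$$\cB=\cO_{F,M}[x,(e\det(x)\det(X))^{-1}].$$
Then $\Spec\cB$ is open in $\mathbf G$, $p\cB=\fP\cB$, and $\widehat{\cB}=R^1$.
The Frobenius lift $\phi$ of $\cO^1$ restricts on $\cO_{F,M}$ to the Frobenius
element at $\fP$. So $A_i^{\pm1}$ and $C_i$ have entries in $\cB$, and $T$ is a
polynomial map over $\cB$.

Let $z=(z_1,\dots,z_n)$ be a tuple of matrices of indeterminates. Let
$h\in\cB[z]$ be the product of the Jacobian determinant of $z-T(z)$ with the
determinants of the matrices $1+pA_i^{-1}z_i^t$, and put
$$\cD=\cB[z,h^{-1}]/(z-T(z)).$$
This algebra is given by $n^3$ equations in $n^3$ unknowns with invertible
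Jacobian, so it is \'etale over $\cB$. It is therefore $p$-torsion free and
regular \cite[Chapter I, \S 3]{Milne}, hence a finite product of domains. Modulo
$p$ we have $z-T(z)\equiv z-K(C)$ and $h\equiv1$, so $\cD/p\cD=\cB/p\cB$. This
ring is a domain, so $p$ is a unit in every factor of $\cD$ except one, say
$\cD_0$.

Take $Y=\Spec\cD_0$ and let $\pi$ be the natural map, which is \'etale. The map
$\cB\to\cD_0$ of $p$-torsion free rings is an isomorphism mod $p$, hence mod every
power of $p$. So $\widehat{\cD_0}=R^1$, which is assertion 2. Define $\varphi_i$
to be $\phi$ on $\cO_{F,M}$ and to send $x$ to the invertible matrix
$X(1+pA_i^{-1}z_i^t)$. The image of $z$ in $\gl_n(R^1)^n$ solves \eqref{fix}, so
it equals $\Gamma$. Assertion 3 now follows from \eqref{lift}.
\end{proof}

\end{document}
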